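\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb,tikz}

\newcommand{\bx}{\hspace*{\fill}$\square$}
\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\noindent
{\Large\bf Complex points of a 2-sphere: a short proof of Shcherbina's theorem}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A point $p$ of a real $C^1$-smooth surface $M\subset{\mathbb C}^2$ is {\it complex} if $T_pM$ is a complex line, and {\it totally real} otherwise. On a surface in general position the complex points are isolated, and they govern the holomorphic discs attached to it (see [Bi], [BK] and [K]). Shcherbina [Sh] asked what the set $\E$ of complex points can be for an arbitrary sphere in a strictly pseudoconvex boundary. He found that the answer changes between the class $C^2$ and the class $C^{2-}$, which consists of the surfaces that are locally graphs of functions lying in $C^{1,\alpha}$ for all $\alpha<1$. This note gives a shorter proof of his result.

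\bigskip\noindent
{\bf Theorem} ([Sh]){\bf .} {\it Let $G\subset{\mathbb C}^2$ be a strictly pseudoconvex domain whose boundary is $C^\infty$-smooth.

\medskip
1) For every embedded 2-sphere $S\subset\partial G$ of class $C^2$, the set $\E$ of its complex points lies on a nonclosed $C^1$-smooth curve $\gamma\subset S$.

\medskip
2) For some embedded 2-sphere $S\subset\partial G$ of class $C^{2-}$, the set $\E$ contains a Jordan curve whose 2-dimensional measure is positive.}

\bigskip
Most of [Sh] is devoted to part 2. There the form $y\,dx$ is integrated along polygons approximating an arc, the integrals are controlled by an induction on signed areas, and a second function, modelled on Whitney's example [Wh], is added so that the curve can be closed. We replace all of this by one series, which is periodic by construction and is estimated term by term.

The ingredients are known, and our contribution is to combine them. The curve is Knopp's [Kn]. The series is a paraproduct of the kind used in [GIP], and its estimate is a borderline form of the extension theorem of Lyons and Victoir [LV]. Applying Whitney's extension theorem along a suitably parametrized fractal curve is the method of Norton [N] and Haj\l asz [H], who prescribe the zero gradient. Without the requirement of a curve, $C^{2-}$ surfaces tangent to a contact structure on a set of positive measure were found by Balogh [Ba], following Alberti [A].

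For part 1 we use the same outside results as [Sh], namely the filling theorem of [BK] and [K] and the regularity theorem of [C], and we also end with an argument of Gromov [G]. The approximation by complex tangential curves and the rotation of the sphere in [Sh] are replaced by one explicit displacement, and we need only one disc of the filling.

\section{Proof of part 1 of the theorem}

We may take $G$ bounded: otherwise intersect it with a large ball, round off the corner and keep the component adjacent to $S$. Let $\rho$ be a defining function of $G$, strictly plurisubharmonic near $\partial G$, and put $\lambda(v)=-d\rho(iv)$ for $v$ tangent to $\partial G$. The kernel of $\lambda$ is the complex tangent line of $\partial G$, and $d\lambda$ is nondegenerate on it. Hence $\E$ is the zero set of the $C^1$-smooth form $\beta=\lambda|_S$.

At $p\in\E$ the derivative of $\beta$ is a bilinear form $B_p$ on $T_pS$. Here $B_p(v,w)$ is the derivative of $\beta(W)$ along $v$, where $W$ is any $C^1$ vector field with $W(p)=w$. For every basis $v,w$ of $T_pS$ we have
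\begin{equation}\label{B}
B_p(v,w)-B_p(w,v)=d\lambda(v,w)\neq0 .
\end{equation}

We first show that {\it part 1 holds if $\E$ contains no closed $C^1$-smooth curve}. A point where $B_p$ is nondegenerate is isolated in $\E$, by the inverse function theorem. The other points of $\E$ form a compact set $\E_0$, on which $B_p$ has rank one by (\ref{B}). So $N_p=\{w:B_p(\cdot,w)=0\}$ is a continuous line field on $\E_0$. Extending the orthogonal line field to a neighbourhood and smoothing it, we get a $C^1$ line field $L$ near $\E_0$ with $L_p\ne N_p$ on $\E_0$. If $W$ spans $L$ near $p\in\E_0$, then the function $\beta(W)$ has differential $B_p(\cdot,W(p))\ne0$ at $p$. Therefore, for a small open set $U\supset\E_0$,
$$\Sigma=\{q\in U:\ \beta \text{ vanishes on } L_q\}$$
is a one-dimensional $C^1$ submanifold containing $\E\cap U$.

The compact set $\E\setminus U$ consists of isolated points of $\E$, so it is finite and $\E\cap U$ is compact. Thus $\E$ meets only finitely many components of $\Sigma$, and by assumption it contains no closed one. It follows that $\E$ is covered by finitely many disjoint compact $C^1$ arcs. Such a family has connected complement in $S$, so two of its arcs can be joined end to end, avoiding the others, into one $C^1$ arc. Repeating this gives $\gamma$.

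\medskip
Suppose now that $\E$ contains a closed $C^1$-smooth curve $\Gamma$. Take $C^1$ coordinates $(\theta,r)\in S^1\times\R$ near $\Gamma$ with $\Gamma=\{r=0\}$, and write $\beta=a\,d\theta+b\,dr$. On $\Gamma$ we have $a=b=0$ and $B(\partial_\theta,\cdot)=0$. By (\ref{B}),
$$\lim_{r\to0}\frac{a(\theta,r)}{r}=B(\partial_r,\partial_\theta)=d\lambda(\partial_r,\partial_\theta)\ne0 ,$$
and the convergence is uniform in $\theta$. Hence, on a thin annulus $A=\{|r|\le\delta\}$, the function $a$ vanishes only on $\Gamma$ and changes sign there.

Let $R^t$ be the Reeb flow of $\lambda$ on $\partial G$. It preserves $\lambda$, and $\lambda$ equals $1$ on its velocity field. Choose $\chi\in C^1(S)$ with $\chi=r$ on $A$. For small $\eps>0$ the map $\psi(p)=R^{\eps\chi(p)}(p)$ is a $C^1$ embedding of $S$ into $\partial G$, and on $A$
$$\psi^*\lambda=\beta+\eps\,d\chi=a\,d\theta+(b+\eps)\,dr .$$
This form has no zeros on $A$, and its value on $\partial_\theta$ has opposite signs on the two circles of $\partial A$. Both properties survive $C^1$-small changes of $\psi$. We may therefore assume that $\tilde S=\psi(S)$ is $C^\infty$-smooth and in general position, that is, it has finitely many complex points, all elliptic or hyperbolic.

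By the first property, $\psi(A)$ is totally real, and $\ker\lambda|_{\tilde S}$ is spanned there by a smooth nonvanishing vector field. By the second, this field or its negative points into $\psi(A)$ along both boundary circles. The Poincar\'e--Bendixson theorem gives a closed orbit $\Lambda\subset\psi(A)$. Along $\Lambda$ the form $\lambda|_{\tilde S}$ has kernel $T\Lambda$. So the vectors tangent to $\tilde S$ at points of $\Lambda$ on which $\lambda>0$ all point into the same component $D$ of $\tilde S\setminus\Lambda$.

Let $\Delta$ be the unit disc. We use the following consequence of the theorem that $\tilde S$ bounds a Levi-flat ball foliated by holomorphic discs.

\medskip\noindent
{\bf Filling theorem} ([BK], [K], with boundary regularity from [C]){\bf .} {\it Let $\tilde S\subset\partial G$ be a $C^\infty$-smooth 2-sphere in general position. Every totally real point of $\tilde S$ lies in $u(\partial\Delta)$ for some holomorphic map $u:\Delta\to G$, continuous on $\overline\Delta$, with $u(\partial\Delta)\subset\tilde S$. The map $u$ is smooth up to the boundary near each point that it sends to a totally real point of $\tilde S$.}

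\medskip\noindent
(In [BK], and in the exposition [GS], a small modification is first made near the hyperbolic points. This does not affect a neighbourhood of $\Lambda$, so that version serves equally well.)

Take such a disc through a point of $\Lambda$. Whenever $\zeta\in\partial\Delta$ and $u(\zeta)\in\Lambda$, the Hopf lemma applies at $\zeta$ to the negative subharmonic function $\rho\circ u$. Since the velocity of the loop $u|_{\partial\Delta}$ at $\zeta$ is $i\zeta u'(\zeta)$, we obtain
$$\lambda\big(i\zeta u'(\zeta)\big)=d\rho\big(\zeta u'(\zeta)\big)>0 .$$
Thus every time the loop meets $\Lambda$, it crosses $\Lambda$ transversally into $D$. It enters $D$ and can never leave, which is impossible for a loop. So $\Gamma$ does not exist, and part 1 follows. \bx

\bigskip\noindent
{\bf Remark.} The curve $\Lambda$ bounds an overtwisted disc, so one could also finish by quoting the tightness theorem of Gromov and Eliashberg ([G], [El]). An input of this depth is to be expected, since for the ball part 1 implies Bennequin's theorem [Be] that the standard contact 3-sphere is tight.

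\section{Proof of part 2 of the theorem}

We start from a closed plane curve $(x(t),y(t))$ of positive area, on which the distance between two points is roughly the square root of the distance between their parameters. A series then gives a periodic function $z(t)$ that satisfies $dz=y\,dx$ up to an almost quadratic error. Whitney's theorem puts the curve $(x,y,z)$ on a $C^{2-}$ graph, and Darboux's theorem carries the graph to $\partial G$.

The parameter runs over the circle $\T=\R/3{\mathbb Z}$, with distance $|s-t|\le3/2$. The {\it dyadic intervals of level $n\ge0$} are the arcs $[j2^{-n},(j+1)2^{-n}]$ of $\T$. We put $\ell(h)=\log_2(4/h)$ and denote positive constants by $c$ and $C$.

\bigskip\noindent
{\bf 1. Construction of the curve.} We construct a map $\varphi:\T\to\R^2$ whose image $J$ has positive area and which satisfies
\begin{equation}\label{holder}
c\,h^{1/2}\,\ell(h)^{-2}\le|\varphi(t)-\varphi(s)|\le C\,h^{1/2},\qquad h=|s-t|>0 .
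\end{equation}
In particular, $J$ will be a Jordan curve.

We list the vertices of a triangle in the order entry, exit, apex. Let $T=(P,Q,V)$, where $P=(-1,0)$, $Q=(1,0)$ and $V=(0,1)$. For $0\le\eps\le1/4$, removing a thin wedge from $T$ leaves the two triangles
$$T_0^\eps=\big(P,\,V,\,(-\eps,0)\big),\qquad T_1^\eps=\big(V,\,Q,\,(\eps,0)\big)$$
(see Fig.~1). They lie on opposite sides of the vertical axis, and each of their points $p$ is at distance at least $\eps|p-V|/2$ from it. Hence, for $p\in T_0^\eps$ and $q\in T_1^\eps$,
\begin{equation}\label{model}
|p-Q|\ge1,\qquad |q-P|\ge1,\qquad |p-q|\ge\frac\eps2\big(|p-V|+|q-V|\big).
\end{equation}
Let $g_i^\eps$ be the affine map of $T$ onto $T_i^\eps$ that respects the order of the vertices. The map $g_i^0$ is a similarity of ratio $1/\sqrt2$, and the linear parts of $g_i^\eps$ and $g_i^0$ differ by a matrix of norm $\eps$. So $g_i^\eps$ multiplies each distance by a factor between $(1-2\eps)/\sqrt2$ and $(1+2\eps)/\sqrt2$.

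\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=2]
\filldraw[fill=gray!25] (-1,0) node[below]{$P$} -- (0,1) node[above]{$V$} -- (-.15,0) -- cycle;
\filldraw[fill=gray!25] (1,0) node[below]{$Q$} -- (0,1) -- (.15,0) -- cycle;
\node at (-.42,.25) {$T_0^\eps$};
\node at (.42,.25) {$T_1^\eps$};
\begin{scope}[shift={(2.6,.35)},scale=.45]
\foreach \a in {0,120,240}
  \filldraw[fill=gray!25,rotate=\a] (-1,.577)--(1,.577)--(0,1.577)--cycle;
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The subdivision of $T$, and the three triangles of level $0$.}
\end{figure}

We now assign to each dyadic interval $I$ an affine map $g_I$ and the triangle $T_I=g_I(T)$. At level $0$ the three maps are isometries. They place copies of $T$ outwards on the sides of an equilateral triangle, the exit of each copy being the entry of the next. If $I$ has level $n-1$ and consecutive halves $I_0,I_1$, we put
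$$g_{I_i}=g_I\circ g_i^{\eps_n},\qquad \eps_n=(n+1)^{-2}.$$
The products $\prod(1\pm2\eps_n)$ converge to positive limits, so for all $I$, $p$ and $q$
\begin{equation}\label{dist}
c\,|I|^{1/2}|p-q|\le|g_I(p)-g_I(q)|\le C\,|I|^{1/2}|p-q| .
\end{equation}

The triangles are nested in the same way as the intervals, their diameters tend to zero, and at every level the exit of each is the entry of the next. Hence there is a unique map $\varphi$ with $\varphi(I)\subset T_I$ for all $I$. It sends the endpoints of $I$ to the entry and exit of $T_I$. Two parameters at distance at most $2^{-n}$ lie in equal or adjacent intervals of level $n$, so (\ref{dist}) gives the upper bound in (\ref{holder}). The compact set $J=\varphi(\T)$ is the decreasing intersection, over $n$, of the unions of the triangles of level $n$. Its area is therefore $3\prod_{n\ge1}(1-\eps_n)=3/2$.

For the lower bound, first let $m$ be an endpoint of a dyadic interval containing $t\ne m$, and let $I$ be the smallest such interval. Then $t$ lies in the half of $I$ away from $m$, so (\ref{dist}) and the first two inequalities in (\ref{model}) give
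\begin{equation}\label{vertex}
|\varphi(t)-\varphi(m)|\ge c\,|I|^{1/2}\ge c\,|t-m|^{1/2}.
\end{equation}
Now take any $s\ne t$. If some dyadic interval contains both, let $I$ be the smallest one, $n$ its level and $m$ its midpoint. Then $s$ and $t$ lie in different halves of $I$, we have $\varphi(m)=g_I(V)$, and $\eps_{n+1}\ge\ell(h)^{-2}$ because $h\le2^{-n}$. By (\ref{dist}) and the last inequality in (\ref{model}),
$$|\varphi(t)-\varphi(s)|\ge c\,\ell(h)^{-2}\big(|\varphi(s)-\varphi(m)|+|\varphi(t)-\varphi(m)|\big).$$
Otherwise $s$ and $t$ lie in two intervals of level $0$ with a common endpoint $m$. The same inequality then holds, since the two triangles are separated at $\varphi(m)$ by an angle $\pi/3$. In both cases we apply (\ref{vertex}) to $s$ and to $t$, and (\ref{holder}) follows.

\bigskip\noindent
{\bf 2. Definition and estimate of the function $z$.} Write $\varphi=(x,y)$.

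\medskip\noindent
{\bf Lemma.} {\it There is a function $z:\T\to\R$ such that, with $h=|s-t|>0$,}
\begin{equation}\label{lift}
\big|z(t)-z(s)-y(s)\big(x(t)-x(s)\big)\big|\le C\,h\,\ell(h).
\end{equation}

\noindent
{\bf Proof.} Let $x_n$ and $y_n$ be the piecewise linear interpolants of $x$ and $y$ at the endpoints of the intervals of level $n$. Put $u_0=x_0$ and $u_n=x_n-x_{n-1}$, so that $x=\sum u_n$. The upper bound in (\ref{holder}) gives
$$|u_n|+|y_n-y|\le C\,2^{-n/2},$$
$$|u_n(t)-u_n(s)|+|y_n(t)-y_n(s)|\le C\min\big(2^{n/2}h,\ h^{1/2}\big).$$
Indeed, the slopes of $u_n$ and $y_n$ are at most $C2^{n/2}$, which proves the second line when $h\le2^{-n}$. When $h>2^{-n}$, it follows from the first line and (\ref{holder}). Define
$$z=\sum_{n\ge0}y_nu_n .$$
The expression inside the absolute value in (\ref{lift}) equals
$$\sum_{n\ge0}\Big[\big(y_n(t)-y_n(s)\big)u_n(t)+\big(y_n(s)-y(s)\big)\big(u_n(t)-u_n(s)\big)\Big].$$
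The $n$-th term is at most $C\min(h,\,2^{-n/2}h^{1/2})$ in absolute value. There are at most $\ell(h)$ terms with $2^{-n}\ge h$, and the remaining terms are bounded by a geometric series with sum at most $Ch$. \bx

\bigskip\noindent
{\bf 3. Extension to the plane.} We use Whitney's theorem in the following form ([S], Chapter VI, Theorem 4). Let $J\subset\R^2$ be compact, let $0<\alpha<1$, and suppose that $f:J\to\R$ and $v:J\to\R^2$ satisfy
$$|v(q)-v(p)|\le M|q-p|^{\alpha},\qquad |f(q)-f(p)-v(p)\cdot(q-p)|\le M|q-p|^{1+\alpha}$$
for some $M$ and all $p,q\in J$. Then the Whitney extension $F$ of $(f,v)$, whose definition does not involve $\alpha$, belongs to $C^{1,\alpha}(\R^2)$, and $F=f$, $\nabla F=v$ on $J$.

Take $f(\varphi(t))=z(t)$ and $v(x,y)=(y,0)$. The first condition is clear. The second holds for every $\alpha<1$ by (\ref{lift}) and the lower bound in (\ref{holder}), because
$$h\,\ell(h)\le C_\alpha\big(h^{1/2}\ell(h)^{-2}\big)^{1+\alpha}.$$
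We obtain a single function $F$, of class $C^{1,\alpha}$ for all $\alpha<1$, with $dF=y\,dx$ at every point of $J$.

\bigskip\noindent
{\bf 4. Construction of the sphere.} Take a smooth embedded sphere in $\R^3$ that contains a neighbourhood of $J\times\{0\}$ in the plane $\{z=0\}$. Its image $S_0$ under the diffeomorphism $(x,y,z)\mapsto(x,y,z+F(x,y))$ is a sphere of class $C^{2-}$. The graph of $F$ over $J$ is a Jordan curve in $S_0$, and it has positive 2-dimensional measure because it projects onto $J$. At each of its points the tangent plane of $S_0$ is $\ker(dz-y\,dx)$.

By Darboux's theorem, some $C^\infty$ diffeomorphism $\Phi$ of a neighbourhood of $0\in\R^3$ onto an open subset of $\partial G$ takes the planes $\ker(dz-y\,dx)$ to the complex tangent lines of $\partial G$. The dilations $(x,y,z)\mapsto(\tau x,\tau y,\tau^2z)$ preserve these planes, so we may shrink $S_0$ until it lies in the domain of $\Phi$. Then $S=\Phi(S_0)$ is a sphere of class $C^{2-}$ in $\partial G$, and its set of complex points contains a Jordan curve of positive 2-dimensional measure. \bx

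\end{document}
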